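\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator*{\E}{\mathbf{E}}
\newcommand{\slice}[1]{\mathcal{U}_{#1}}
\newcommand{\KL}[2]{\mathrm{KL}(#1\,\|\,#2)}
\newcommand{\kmin}{\kappa_{\min}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\eps}{\epsilon}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\Ent}{\mathbf{Ent}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\bu}{\bm{u}}
\newcommand{\bi}{\bm{i}}
\newcommand{\bj}{\bm{j}}
\newcommand{\bk}{\bm{k}}
\newcommand{\bs}{\bm{s}}
\newcommand{\bx}{\bm{x}}
\newcommand{\bR}{\bm{R}}
\newcommand{\bS}{\bm{S}}
\newcommand{\bW}{\bm{W}}
\newcommand{\bZ}{\bm{Z}}
\newcommand{\btau}{\bm{\tau}}

\begin{document}

\title{The log-Sobolev constant of the multislice, with a sharp error term}
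\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the log-Sobolev constant $\varrho_\kappa$ of the random transposition chain on every multislice $\slice{\kappa}\subseteq[\ell]^n$ to within a factor $1+O(1/n)$. More precisely,
\[
  \frac{n(n-1)}{4}\,\varrho_\kappa=\iota_\kappa-\Theta\Bigl(\frac1{\ln n}\Bigr),
\]
with universal implied constants and no restriction on $\ell$ or $\kappa$. Here $\iota_\kappa$ is the least ratio of degree to log-cardinality among the multislices obtained by merging the most frequent colors. For general $\kappa$, the best previous estimate, due to Salez, left a gap of a factor $4/\ln 2$. We also find the exact small-set expansion constant and the exact entropy constant of every multislice. The latter answers a question of Bristiel and Caputo.
\end{abstract}

\section{Introduction}

Put $n$ colored beads in a row and scramble them by exchanging one random pair at a time. Which probability distribution on arrangements is disturbed least by an exchange, relative to its distance from uniform? The log-Sobolev constant makes this question precise. We show that, up to lower-order terms, one recipe always works: pin down exactly where the rarest colors sit, and leave the remaining colors, if any, completely mixed.

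Fix a \emph{histogram} $\kappa=(\kappa_1,\dots,\kappa_\ell)$ of positive integers, with $\ell\ge2$, sum $n$ and least entry $\kmin$. The \emph{multislice} $\slice\kappa$ consists of the strings $u\in[\ell]^n$ in which each color $a$ occurs $\kappa_a$ times. We write $\pi$ for the uniform distribution on whichever multislice is under discussion. Random variables are in boldface.

\paragraph{The chain and its log-Sobolev constant.}
For a transposition $\tau$ of $[n]$, let $u^\tau$ be $u$ with the two corresponding coordinates exchanged. The chain moves from $u$ to $u^{\btau}$, with $\btau$ uniform. We use the normalization of Filmus, O'Donnell and Wu~\cite{FOW}: $\varrho_\kappa$ is the largest constant such that
\begin{equation}\label{eq:ls}
  \E_{\bu\sim\pi,\ \btau}\Bigl(\sqrt{\phi(\bu)}-\sqrt{\phi(\bu^{\btau})}\Bigr)^2\ \ge\ \varrho_\kappa\cdot\KL{\phi\pi}{\pi}
\end{equation}
for all $\phi\ge0$ with $\E_\pi[\phi]=1$. They proved $\varrho_\kappa^{-1}\le\frac n2\sum_a\log_2(4n/\kappa_a)$. Salez~\cite{Sal} then confirmed their prediction for the order of magnitude, by showing
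\begin{equation}\label{eq:salez}
  \tfrac14(n-1)\ln(n/\kmin)\ \le\ \varrho_\kappa^{-1}\ \le\ (n-1)\log_2(n/\kmin).
\end{equation}

The pairs $\{u,u^\tau\}$ with $u^\tau\ne u$ are the \emph{edges} of a regular graph on $\slice\kappa$. Its degree and log-cardinality are
\[
  d(\kappa)=\sum_{a<b}\kappa_a\kappa_b,\qquad L(\kappa)=\ln\frac{n!}{\kappa_1!\cdots\kappa_\ell!}.
\]
Order the colors so that $\kappa_1\ge\dots\ge\kappa_\ell$, and define
\begin{equation}\label{eq:iota}
  \iota_\kappa=\min_{1\le j<\ell}\frac{d(\kappa^{(j)})}{L(\kappa^{(j)})},
  \qquad\text{where }\kappa^{(j)}=(\kappa_1+\dots+\kappa_j,\ \kappa_{j+1},\dots,\kappa_\ell).
\end{equation}

\begin{theorem}\label{thm:main}
There are universal constants $C>c>0$ such that, for every histogram $\kappa$,
\[
  \iota_\kappa-\frac{C}{\ln n}\ \le\ \frac{n(n-1)}4\,\varrho_\kappa\ \le\ \iota_\kappa-\frac{c}{\ln n}.
\]
\end{theorem}

For example, with a fixed number $\ell$ of equally frequent colors,
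\[
  \varrho_\kappa\sim\frac{2(1-1/\ell)}{n\ln\ell}.
\]
In particular, the middle slice of the Boolean cube has $\varrho_\kappa\sim1/(n\ln2)$. The minimum in~\eqref{eq:iota} need not occur at either end of the range: for the color proportions $(.49,.49,.01,.01)$ and large $n$, it occurs at $j=2$.

\paragraph{On the precision of Theorem~\ref{thm:main}.}
The quantity $\iota_\kappa$ has order $n/\ln(n/\kmin)$ (Lemma~\ref{lem:iota}). Hence the approximation $\varrho_\kappa\approx4\iota_\kappa/(n(n-1))$ has relative error
\[
  \Theta\Bigl(\frac{\ln(n/\kmin)}{n\ln n}\Bigr).
\]
This is always $O(1/n)$, and it has order $1/n$ when $\kmin=1$. So the theorem gives the main term and the order of the correction for every $\kappa$. It does not give the coefficient of the correction, or a closed form for $\varrho_\kappa$. We have not optimized $c$ and $C$, and for small $n$ the explicit bounds~\eqref{eq:salez} remain more useful.

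\subsection{Applications}

Section~\ref{sec:apps} contains three consequences of the theorem and its proof.

The first is an \textbf{exact small-set expansion theorem}. Every nonempty $A\subseteq\slice\kappa$ has at least $\iota_\kappa|A|\ln(|\slice\kappa|/|A|)$ boundary edges, and equality holds for some proper subset. There is no error term here.

The second is the \textbf{exact entropy constant} of the multislice, in the sense of Bristiel and Caputo~\cite{BC}. It equals $\iota_\kappa\ln2$.

The third concerns \textbf{hypercontractivity}. Salez observed that the upper bound in~\eqref{eq:salez} might be loose by a factor $\ln2$, but by no more. We remove this factor for all large $n$, and deduce a norm comparison for low-degree functions.

\subsection{Context and prior work}

\paragraph{The cube and the complete graph.}
On the Boolean cube the log-Sobolev constant equals the spectral gap~\cite{Gro}, so nearly constant functions are asymptotically extremal. The complete graph, $\kappa=(n-1,1)$, behaves differently. Diaconis and Saloff-Coste~\cite{DS} showed that it has $\frac{n(n-1)}4\varrho_\kappa=\frac{n-2}{\ln(n-1)}$ for $n\ge3$. This falls short of $\iota_\kappa=\frac{n-1}{\ln n}$ by $(1+o(1))/\ln n$, in agreement with Theorem~\ref{thm:main}.

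\paragraph{The slice and the symmetric group.}
Lee and Yau~\cite{LY} obtained the order of $\varrho_\kappa$ for $\ell=2$ and $\ell=n$ by revealing one coordinate at a time. For $\ell=n$ their recursion gives $\varrho_\kappa^{-1}\le(\frac12+o(1))n\ln n$ (see~\cite[Sec.~3]{FOW}), which already has the right leading constant. In the same two cases, Bristiel and Caputo~\cite{BC} computed their entropy constant exactly, with point masses as extremizers. This determines $\varrho_\kappa$ in those cases up to a factor $\ln2$. Recently Wang~\cite{Wan} showed that a point mass is asymptotically extremal in the log-Sobolev inequality for the transvection walk on $\mathrm{GL}_n(\mathbb F_2)$.

\paragraph{The multislice.}
For general $\kappa$ we know of no improvement on~\eqref{eq:salez}, and the leading constant appears to have been open even for $\kappa=(n/2,n/2)$.

Our proof builds on several earlier ideas. We use the chain-rule method of~\cite{LY}, with hypergeometric bookkeeping like that of~\cite{FOW}. From~\cite{Sal} we take coarsening, and conditioning on whole color regions. The first step of Lemma~\ref{lem:one} is related to the entropy proof of the Kruskal--Katona theorem by Chao and Yu~\cite{CY}. The procedure in Section~\ref{sec:merge} is a penalized form of average-linkage clustering~\cite{SM}, and resembles the construction of principal partitions~\cite{Nar}. What is new is a one-coordinate estimate that loses nothing at point masses, a stopping argument that keeps its errors from accumulating, and the use of a hierarchy of colors adapted to the function.

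\section{Preliminaries}

\subsection{Edge costs and coarsenings}\label{sec:costs}

An \emph{edge cost} is a function $e\colon[0,\infty)^2\to[0,\infty)$ that is symmetric, convex, homogeneous of degree~$1$, and zero on the diagonal. Such a function is subadditive. For a probability distribution $\mu$ on $\slice\kappa$ and a color $a$, put
\[
  \calD[\mu]=\sum_{\text{edges }\{u,v\}}e(\mu(u),\mu(v)),\qquad
  t_a[\mu]=\frac1{\kappa_a(n-\kappa_a)}\sum_{\substack{\text{edges }\{u,v\}\\ \text{that move an }a}}e(\mu(u),\mu(v)).
\]
Unless we say otherwise, the cost is $e(\alpha,\beta)=(\sqrt\alpha-\sqrt\beta)^2$. The left side of~\eqref{eq:ls} is then $2\calD[\phi\pi]/\binom n2$, so
\begin{equation}\label{eq:lambda}
  \lambda_\kappa:=\frac{n(n-1)}4\,\varrho_\kappa=\inf_{\mu\ne\pi}\frac{\calD[\mu]}{\KL\mu\pi}.
\end{equation}

Let $\Pi$ be a partition of $[\ell]$. Identifying the colors within each block maps $\slice\kappa$ onto a coarser multislice $\slice{\kappa^\Pi}$, and sends $\mu$ to a distribution $\mu^\Pi$. An edge $\{w,w^\tau\}$ of the coarser multislice lifts to the perfect matching $u\mapsto u^\tau$ between the fibers over $w$ and $w^\tau$. By subadditivity,
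\begin{equation}\label{eq:lift}
  e\bigl(\mu^\Pi(w),\mu^\Pi(w^\tau)\bigr)\le\sum_{u\text{ over }w}e\bigl(\mu(u),\mu(u^\tau)\bigr).
\end{equation}
If $\mu$ is constant on each fiber, then $\mu$ and $\mu^\Pi$ have the same value of $\calD$ and the same divergence from uniform.

\subsection{Three numerical lemmas}

We divide $L(\kappa)$ among the colors by giving color $a$ the \emph{share}
\[
  \sigma_a=\frac{\kappa_a}{n}\ln n!-\ln\kappa_a!,\qquad\text{so that}\qquad\sum_a\sigma_a=L(\kappa).
\]

\begin{lemma}\label{lem:share}
Let $p=\kappa_a/n$. Fix $u\in\slice\kappa$, and let $\bm h_m$ count the $a$'s of $u$ in a uniformly random set of $m$ coordinates. Then
\[
  \sigma_a=\sum_{m=1}^n\E\Bigl[\frac{\bm h_m}m\ln\frac m{\bm h_m}\Bigr]
  \qquad\text{and}\qquad
  \tfrac12np\ln(1/p)\le\sigma_a\le np\ln(1/p),
\]
where $0\ln(1/0)=0$. In particular, $\frac12np(1-p)\le\sigma_a\le n(1-p)$ and $L(\kappa)\ge d(\kappa)/n$.
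\end{lemma}

\begin{proof}
Delete the coordinates in random order. When an $a$ is deleted from a set of $m$ coordinates containing $h$ copies of $a$, pay $\ln(m/h)$. The expected total payment is the displayed sum. It also equals $\sigma_a$, because $h$ takes each value in $[\kappa_a]$ once, while for each coordinate $m$ is uniform on $[n]$. The upper bound now follows from Jensen's inequality.

For the lower bound, put $\gamma_j=\frac1j\ln j!$. The AM--GM inequality gives $\gamma_j\le\ln\frac{j+1}2$. Using $(1+1/j)^{j+1}\le4$, we get
\[
  \gamma_{j+1}-\gamma_j=\frac{\ln(j+1)-\gamma_j}{j+1}\ge\frac{\ln2}{j+1}\ge\frac12\ln\frac{j+1}j.
\]
Thus $\sigma_a=\kappa_a(\gamma_n-\gamma_{\kappa_a})\ge\frac12\kappa_a\ln(n/\kappa_a)$. The last claims follow from $1-p\le\ln(1/p)\le(1-p)/p$ and summation over~$a$.
\end{proof}

\begin{lemma}\label{lem:iota}
Every partition $\Pi$ of $[\ell]$ satisfies $L(\kappa^\Pi)\le d(\kappa^\Pi)/\iota_\kappa$. Moreover,
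\[
  \frac{n-\kmin}{2\ln(n/\kmin)}\le\iota_\kappa\le\frac{n-\kmin}{\ln(n/\kmin)}.
\]
\end{lemma}

\begin{proof}
Let $\Lambda$ be the maximum of $L(\kappa^\Pi)/d(\kappa^\Pi)$ over partitions with at least two blocks, and let $\Pi$ attain it. Then $\Pi$ maximizes $L(\kappa^\Pi)-\Lambda d(\kappa^\Pi)$ over all partitions. Call $N_B=\sum_{a\in B}\kappa_a$ the \emph{weight} of a block $B$. Splitting a block into parts of weights $x$ and $y$ changes the objective by $xy(w(x,y)-\Lambda)$, where
\[
  w(x,y)=\frac1{xy}\ln\binom{x+y}x=\frac1{xy}\sum_{i=1}^x\sum_{j=1}^y\ln\frac{i+j}{i+j-1}.
\]
The last expression shows that $w$ is strictly decreasing in each argument.

Suppose that a block $B$ has more than one color. Let $a\in B$, and let $B'$ be another block. Neither merging $B$ with $B'$ nor splitting off $a$ increases the objective, so
\[
  w(N_B,N_{B'})\ge\Lambda\ge w(N_B-\kappa_a,\kappa_a)>w(N_B,\kappa_a).
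\]
Hence $N_{B'}<\kappa_a<N_B$. It follows that $B$ is the only block with more than one color, and that it consists of the most frequent colors. Therefore $\Lambda=1/\iota_\kappa$.

Put $p=\kmin/n$. The function $\ln(1/x)/(1-x)$ is decreasing on $(0,1)$, so Lemma~\ref{lem:share} gives $L(\kappa^\Pi)\le\frac{\ln(1/p)}{1-p}\cdot\frac2n\,d(\kappa^\Pi)$. This is the lower bound on $\iota_\kappa$. For the upper bound, take $j=\ell-1$ in~\eqref{eq:iota} and use $\binom nk\ge(n/k)^k$.
\end{proof}

For integers $0<k<m$, write $r=m-k$ and
\[
  \omega=\omega(k,m)=\frac{\ln(m/k)}{r}=\int_k^\infty\frac{ds}{s(s+r)}.
\]
From $1-x\le\ln(1/x)\le(1-x)/x$ at $x=k/m$, we have
\begin{equation}\label{eq:omega}
  1\le m\,\omega(k,m)\le1+\ln(m/k).
\end{equation}
For $y,z\ge1$, define
\[
  I(y,z)=\int_k^\infty G(s)\,\frac{ds}{s(s+r)},\qquad\text{where }G(s)=\frac{s\,(y+z)^2}{(s+y^2-1)(s+z^2-1)}.
\]

\begin{lemma}\label{lem:integral}
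Let $\eps=1/288$. There are universal constants $K$ and $m_0$ such that the following hold for $1\le y\le z$ and $\rho=y/z$.
\begin{enumerate}
\item[(a)] $I(y,z)\le(1+\rho)^2\omega$.
\item[(b)] If $m\ge m_0$ and $\rho\ge K\omega/\ln m$, then $I(y,z)\le(1-\eps\rho)\omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $s\ge1$ the denominator of $G$ is at least $sz^2$. So $G\le(1+\rho)^2\le1+3\rho\le4$, which proves~(a).

For (b), let $\bs$ have density $1/(\omega s(s+r))$ on $[k,\infty)$, so that $I=\omega\E[G(\bs)]$. Expanding the numerator gives
\begin{equation}\label{eq:factor}
  1-G(s)=\frac{(s-s_-)(s-s_+)}{(s+y^2-1)(s+z^2-1)},\qquad s_\pm=(y\pm1)(z\pm1).
\end{equation}
We take $m$ to be large throughout.

\emph{Case 1: $y\ge48$.} Put $s_0=yz$ and $J=[s_0/2,2s_0]$. Both $s_\pm$ lie in $[\frac34s_0,\frac54s_0]$. For $s\notin J$, the numerator in~\eqref{eq:factor} is at least $(s+s_0)^2/36$ and the denominator is at most $(s+s_0)^2/\rho$. So $1-G\ge\rho/36$ there. For $s\in J$, the numerator is at least $-(s_+-s_-)^2/4=-(y+z)^2$, so
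\[
  1-G(s)\ge-\frac{G(s)}s\ge-\frac8{s_0}=-\frac{8\rho}{y^2}\ge-\frac\rho{288}.
\]
Substituting $s\mapsto4s$ in the tail integral shows $\Pr[\bs>4x]\ge\frac14\Pr[\bs>x]$ for $x\ge k$, and hence for all $x>0$. Thus $\Pr[\bs\notin J]\ge\frac14$, and $\E[1-G(\bs)]\ge\rho/144-\rho/288=\eps\rho$.

\emph{Case 2: $y<48$ and $\rho\ge(\ln m)^{-2}$.} Here $z\le48\ln^2m$ and $G(s)\le4\min(1,z^2/s)$. If $k\ge\sqrt m$, then $I\le4z^2\omega/\sqrt m$. If $k<\sqrt m$, then $\omega\ge\frac{\ln m}{2m}$, whereas
\[
  I\le\frac4m\int_1^\infty\min(1,z^2/s)\,\frac{ds}s=O\Bigl(\frac{\ln\ln m}m\Bigr).
\]
Either way $I\le\omega/2$.

\emph{Case 3: $y<48$ and $\rho<(\ln m)^{-2}$.} Put $b=8\cdot48^2$ and $s_1=m+b/\rho$. Then $z\le48/\rho$ and $s_1\ge\max(2s_+,y^2,r,k)$. For $s\ge s_1$, \eqref{eq:factor} therefore gives
\[
  \frac{1-G(s)}{s(s+r)}\ge\frac{s^2/4}{2s\cdot48^2(s+\rho^{-2})\cdot2s^2}=\frac1{2b}\cdot\frac1{s(s+\rho^{-2})}.
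\]
For $s<s_1$ we use $1-G\ge-3\rho$. Together these give $\omega-I\ge\Gamma/(2b)-3\rho\omega$, where
\[
  \Gamma=\int_{s_1}^\infty\frac{ds}{s(s+\rho^{-2})}=\rho^2\ln\Bigl(1+\frac1{m\rho^2+b\rho}\Bigr).
\]
It suffices to show $\Gamma\ge8b\rho\omega$. If $\rho\le m^{-2/3}$, then $\Gamma\ge\frac14\rho^2\ln m\ge\frac K4\rho\omega$, and we take $K=32b$. Otherwise, $\ln(1+1/x)\ge1/(1+x)$ gives
\[
  \frac\Gamma\rho\ge\frac1{1/\rho+m\rho+b}\ge\frac{\ln^2m}{2m},
\]
which exceeds $8b\omega$ by~\eqref{eq:omega}.
\end{proof}

\section{Determining the log-Sobolev constant}

The lower bound on $\varrho_\kappa$ has two halves. The first is a log-Sobolev inequality in which each color is weighted by its share.

\begin{lemma}\label{lem:colorwise}
There is a universal constant $C_1$ such that, for every $\kappa$ and every distribution $\mu$ on $\slice\kappa$,
\[
  \KL\mu\pi\le\Bigl(1+\frac{C_1\ln(n/\kmin)}{n\ln n}\Bigr)\sum_a\sigma_a\,t_a[\mu].
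\]
For the edge cost $|\alpha-\beta|$, the inequality holds with the factor in parentheses replaced by~$1$.
\end{lemma}

A point mass has $t_a=1$ for all $a$ and divergence $\sum_a\sigma_a$, so these weights are essentially tight. The second half converts them into a single weight on all edges.

\begin{lemma}\label{lem:merge}
Fix an edge cost, a histogram $\kappa$ and $\delta\ge0$. Suppose that
\begin{equation}\label{eq:hyp}
  \KL{\mu'}\pi\le(1+\delta/N)\sum_a\sigma_a\,t_a[\mu']
\end{equation}
for every distribution $\mu'$ on every multislice whose histogram has sum $N\le n$ and entries at least $\kmin$. Then every distribution $\mu$ on $\slice\kappa$ satisfies
\[
  \calD[\mu]\ge(1-10\delta/n)\,\iota_\kappa\cdot\KL\mu\pi.
\]
If $\delta=0$, it suffices to assume~\eqref{eq:hyp} for two-color multislices.
\end{lemma}

We prove these lemmas in Sections~\ref{sec:colorwise} and~\ref{sec:merge}, and deduce the theorem in Section~\ref{sec:deduce}.

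\subsection{Proving Lemma~\ref{lem:colorwise}}\label{sec:colorwise}

For $x\ge0$ and $0<k<m$, define
\begin{gather*}
  g(x)=x\max(1-x,0)^2,\qquad F(x)=\tfrac12(1-x)^2-\eps g(x),\\
  \Psi_{k,m}(x)=F(x)+4g(x)\cdot\ind\bigl[m<m_0\ \text{ or }\ x<K\omega(k,m)/\ln m\bigr].
\end{gather*}
Both $(1-x)^2$ and $F(x)$ are convex functions of $x^2$. For $F$, this holds because $F'(x)/x$ is continuous on $(0,\infty)$, with derivative $(1+\eps)x^{-2}-3\eps>0$ on $(0,1)$ and $x^{-2}$ on $(1,\infty)$.

\subsubsection{Revealing one coordinate}

\begin{lemma}\label{lem:one}
Let $0<k<m$, and let $\nu$ be a distribution of full support on the $k$-subsets of an $m$-set $R$. Put $q_i=\Pr_{\bS\sim\nu}[i\in\bS]$. Then
\[
  \sum_{i\in R}q_i\ln\frac{q_i}{k/m}\le\omega(k,m)\E_{\bS\sim\nu}\ \sum_{i\in\bS,\ j\in R\setminus\bS}\Psi_{k,m}\left(\sqrt{\frac{\nu(\bS-i+j)}{\nu(\bS)}}\right).
\]
The same holds with $\frac12|1-x^2|$ in place of $\Psi_{k,m}(x)$.
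\end{lemma}

\begin{proof}
For a $(k-1)$-set $T\subset R$ and $i\in R\setminus T$, put
\[
  M_T=\sum_{j\in R\setminus T}\nu(T+j),\qquad y_{T,i}=\sqrt{M_T/\nu(T+i)}\ \ge1.
\]
A $k$-set avoiding $i$ can be written as $T+j$ in $k$ ways. Hence, for fixed $i$,
\[
  \sum_{T\not\ni i}\nu(T+i)=q_i,\qquad\sum_{T\not\ni i}\nu(T+i)(y_{T,i}^2-1)=k(1-q_i).
\]
So the average of $k+y_{T,i}^2-1$ with weights $\nu(T+i)/q_i$ is $k/q_i$. By Jensen's inequality,
\begin{equation}\label{eq:jensen}
  q_i\ln\frac{q_i}{k/m}\le\sum_{T\not\ni i}\nu(T+i)\ln\frac m{k+y_{T,i}^2-1}.
\end{equation}

Now fix $T$, and let $i,j$ range over the $r+1$ elements of $R\setminus T$. Abbreviate $y_i=y_{T,i}$, $w_i=y_i^{-2}$ and $v_i=y_i^2-1$. Then $\sum w_i=1$ and $\sum w_iv_i=r$. For $s>0$, it follows that
\[
  \sum_iw_i\,\frac{r-v_i}{s+v_i}=\sum_{i,j}w_iw_j\,\frac{v_j-v_i}{s+v_i}=\sum_{i<j}\frac{w_iw_j(v_i-v_j)^2}{(s+v_i)(s+v_j)}.
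\]
The last numerator equals $(\sqrt{w_i}-\sqrt{w_j})^2(y_i+y_j)^2$. Dividing by $s+r$ and integrating over $s\ge k$ gives the identity
\[
  \sum_iw_i\ln\frac m{k+v_i}=\sum_{i<j}(\sqrt{w_i}-\sqrt{w_j})^2\,I(y_i,y_j).
\]
Multiply by $M_T$, sum over $T$, and use~\eqref{eq:jensen}:
\[
  \sum_{i\in R}q_i\ln\frac{q_i}{k/m}\le\sum_T\sum_{i<j}\Bigl(\sqrt{\nu(T+i)}-\sqrt{\nu(T+j)}\Bigr)^2I(y_{T,i},y_{T,j}).
\]

Each pair of adjacent $k$-sets occurs once on the right. Suppose that its two masses are $\alpha\le\beta$. Then $\rho=\sqrt{\alpha/\beta}$ is also the ratio of the smaller $y$ to the larger. By Lemma~\ref{lem:integral} and $(1+\rho)^2\le1-\eps\rho+4\rho$, the pair contributes at most
\[
  \omega\beta(1-\rho)^2\bigl(1-\eps\rho+4\rho\,\ind[m<m_0\text{ or }\rho<K\omega/\ln m]\bigr)=\omega\bigl(\beta\Psi_{k,m}(\rho)+\alpha\Psi_{k,m}(1/\rho)\bigr).
\]
This proves the first claim. By Lemma~\ref{lem:integral}(a), the contribution is also at most $\omega\beta(1-\rho^2)^2\le\omega(\beta-\alpha)$, which proves the second.
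\end{proof}

\subsubsection{Following one edge}

By continuity we may assume that $\mu$ has full support. Draw $\bu\sim\mu$ and reveal its coordinates in a uniformly random order. When $m$ coordinates remain hidden, they form a uniform $m$-set $\bR$, and the next one is uniform in $\bR$. The chain rule for divergence gives
\[
  \KL\mu\pi=\sum_aQ_a,\qquad Q_a=\sum_{m=2}^n\E_{\bu,\ |\bR|=m}\Bigl[\frac1m\sum_{i\in\bR}\bm q_i\ln\frac{\bm q_i}{\bm h/m}\Bigr].
\]
Here $\bm h$ is the number of $a$'s in $\bR$, and $\bm q_i$ is the conditional probability that $\bu_i=a$ given the coordinates outside $\bR$. Terms with $\bm h\in\{0,m\}$ vanish. To each other term we apply Lemma~\ref{lem:one}, with $\nu$ the conditional law of the set of $a$'s in $\bR$.

Fix $a$, and write $t_a=t_a[\mu]$. We express the resulting bounds, for all $m$, on one probability space. Draw $\bu\sim\mu$, a uniform coordinate $\bi$ of color $a$, and a uniform coordinate $\bj$ among those not of color $a$. Order the other $n-2$ coordinates uniformly at random. Let $\bR_m$ consist of $\bi$, $\bj$ and the first $m-2$ of them, and let $\bk_m$ count the $a$'s in $\bR_m$.

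Let $\calF_m$ be the $\sigma$-field generated by $\bi$, $\bj$, the ordering, the set of positions of color $a$, and the colors outside $\bR_m$. Thus $\calF_n\subseteq\dots\subseteq\calF_2$. Put
\[
  \bx=\sqrt{\mu(\bu^{(\bi\,\bj)})/\mu(\bu)},\qquad\bx_m=\sqrt{\E[\bx^2\mid\calF_m]},\qquad\bW_m=(m-1)\,\omega(\bk_m,m).
\]
Given $\calF_m$, the string $\bu$ has law proportional to $\mu$ on the strings $v$ consistent with $\calF_m$. So $\bx_m^2=\sum_v\mu(v^{(\bi\,\bj)})/\sum_v\mu(v)$. This is exactly the ratio $\nu(\bS-\bi+\bj)/\nu(\bS)$ in Lemma~\ref{lem:one}, for $R=\bR_m$.

There are $\kappa_a(n-\kappa_a)$ choices of $(i,j)$ for each string, and a uniform $m$-set contains a given pair with probability $\frac{m(m-1)}{n(n-1)}$. Therefore
\begin{equation}\label{eq:Qa}
  Q_a\le\frac{\kappa_a(n-\kappa_a)}{n(n-1)}\E\sum_{m=2}^n\bW_m\Psi_{\bk_m,m}(\bx_m).
\end{equation}
The same count with $\Psi$ replaced by $1$, together with Lemma~\ref{lem:share}, gives
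\begin{equation}\label{eq:W}
  \frac{\kappa_a(n-\kappa_a)}{n(n-1)}\E\sum_{m=2}^n\bW_m=\sum_m\E\Bigl[\frac{\bm h_m}m\ln\frac m{\bm h_m}\Bigr]=\sigma_a.
\end{equation}

The sequence $\bk=(\bk_2,\dots,\bk_n)$ is $\calF_n$-measurable and independent of $(\bu,\bi,\bj)$. Write $\E'$ and $\Pr'$ for expectation and probability given $\bk$. By conditional Jensen,
\begin{equation}\label{eq:ta}
  \E{}'\bigl[\tfrac12(1-\bx_m)^2\bigr]\le\E{}'\bigl[\tfrac12(1-\bx)^2\bigr]=t_a.
\end{equation}

For the edge cost $|\alpha-\beta|$, use $\frac12|1-x^2|$ in both~\eqref{eq:Qa} and~\eqref{eq:ta}. This function is also convex in $x^2$, so we get $Q_a\le\sigma_at_a$. That proves the second statement of Lemma~\ref{lem:colorwise}.

We return to the usual cost. Since $\Psi_{k,m}(x)\le\frac92(1-x)^2$, the same argument gives $Q_a\le9\sigma_at_a$. By enlarging $C_1$, we may therefore assume that $n$ exceeds any given universal constant.

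\subsubsection{Bounding the excess}

Put $\bZ=\max_m m\,\omega(\bk_m,m)$ and $\bm\theta_m=K\omega(\bk_m,m)/\ln m$. Like $\bW_m$, these depend only on $\bk$. By~\eqref{eq:omega},
\[
  \tfrac12\le\bW_m\le\bZ\le1+\ln n.
\]
Call $m$ \emph{early} if $m>\sqrt n$, and \emph{late} otherwise. For large $n$, every early $m$ satisfies
\begin{equation}\label{eq:theta}
  m\ge m_0,\qquad m\,\bm\theta_m\le2K\bZ/\ln n,\qquad\bm\theta_m\le\tfrac12.
\end{equation}

We first show that the savings at early steps pay for the losses at late steps. Let $\beta$ be the maximum of $\E'[g(\bx_m)]$ over late $m$, attained at $m_1$. For late $m$, \eqref{eq:ta} gives $\E'[\Psi_{\bk_m,m}(\bx_m)]\le t_a+4\beta$. For early $m$, convexity of $F$ in $x^2$ gives
\[
  \E{}'[F(\bx_m)]\le\E{}'[F(\bx_{m_1})]\le t_a-\eps\beta.
\]
After weighting by $\bW_m$, the total coefficient of $\beta$ is at most $4\sqrt n(1+\ln n)-\frac\eps2(n-\sqrt n)$, which is negative for large $n$. Since $g(x)\le x$, we obtain
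\begin{equation}\label{eq:excess}
  \E{}'\sum_m\bW_m\Psi_{\bk_m,m}(\bx_m)\le t_a\sum_m\bW_m+4\bZ\cdot\E{}'\sum_{m\text{ early}}\bx_m\ind[\bx_m<\bm\theta_m].
\end{equation}

We bound the last sum by a stopping argument. Let $E_m\in\calF_m$ be the event that $m$ is the largest early index with $\bx_m<\bm\theta_m$. These events are disjoint, and the sum vanishes outside their union. For $m'\le m$, Jensen's inequality gives $\E[\bx_{m'}\mid\calF_m]\le\bx_m$. Hence on $E_m$ the sum has conditional expectation at most
\[
  m\,\bx_m\le m\,\bm\theta_m\le2K\bZ/\ln n.
\]
On $E_m$ we also have $\frac14\le(1-\bx_m)^2\le\E[(1-\bx)^2\mid\calF_m]$, by~\eqref{eq:theta}. Thus $\Pr'[\bigcup_mE_m]\le8t_a$. The last term of~\eqref{eq:excess} is therefore at most $64K\bZ^2t_a/\ln n$. With $p=\kappa_a/n$, \eqref{eq:Qa} and~\eqref{eq:W} now yield
\begin{equation}\label{eq:almost}
  Q_a\le t_a\Bigl(\sigma_a+\frac{128K\,p(1-p)\E[\bZ^2]}{\ln n}\Bigr).
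\end{equation}

\subsubsection{Completing the proof of Lemma~\ref{lem:colorwise}}

It remains to bound $\E[\bZ^2]$. Put $\bm Y_m=(m-1)/\bk_m$. For $m\ge3$, the set $\bR_{m-1}$ arises from $\bR_m$ by deleting a uniform one of $m-2$ coordinates, of which $\bk_m-1$ have color $a$. So
\[
  \E[\bm Y_{m-1}\mid\bk_m,\dots,\bk_n]=\ind[\bk_m>1]+\frac{m-1-\bk_m}{\bk_m}\le\bm Y_m.
\]
Thus $\bm Y_n,\bm Y_{n-1},\dots,\bm Y_2$ is a nonnegative supermartingale with $\bm Y_n\le1/p$. By~\eqref{eq:omega}, $\bZ\le2+\ln\max_m\bm Y_m$. The maximal inequality gives $\Pr[\bZ\ge2+\ln(1/p)+x]\le\exp(-x)$, and so $\E[\bZ^2]=O((1+\ln(1/p))^2)$.

By Lemma~\ref{lem:share},
\[
  p(1-p)(1+\ln(1/p))\le2p\ln(1/p)\le4\sigma_a/n.
\]
Also $1+\ln(1/p)=O(\ln(n/\kmin))$, because $\kmin\le n/2$. Substituting into~\eqref{eq:almost} and summing over $a$ proves Lemma~\ref{lem:colorwise}. \qed

\subsection{Proving Lemma~\ref{lem:merge}}\label{sec:merge}

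We may assume $n>10\delta$. Fix $\mu$, and write $\iota=\iota_\kappa$. We will merge colors in rounds, starting with those that are cheapest to exchange, and apply~\eqref{eq:hyp} in each round. A penalty prevents merges of small total weight $N$, for which the factor $1+\delta/N$ would be costly.

For a nonempty set $B$ of colors, put
\[
  N_B=\sum_{a\in B}\kappa_a,\qquad\chi_B=\sum_{a\in B}\frac{\kappa_a^2}{N_B^2},\qquad d_B=\tfrac12N_B^2(1-\chi_B),\qquad L_B=\ln\frac{N_B!}{\prod_{a\in B}\kappa_a!}.
\]
Let $\calD_B$ be the total cost of the edges that exchange two colors of $B$. Define the penalized quantities
\[
  \tilde d_B=(1-6\delta/N_B)\,d_B,\qquad\tilde L_B=L_B-\delta(1-\chi_B).
\]
All of $d_B,L_B,\calD_B,\tilde d_B,\tilde L_B$ vanish when $B$ is a singleton.

For a family $\calS$ of disjoint sets with union $U$, and any set function $X$, write $\Delta_\calS X=X_U-\sum_{B\in\calS}X_B$. Put $N=N_U$ and $p_B=N_B/N$. From $\chi_U=\sum_Bp_B^2\chi_B$ we get
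\begin{align}
  \Delta_\calS\tilde d&=\sum_{B\in\calS}p_B(1-p_B)\bigl(\tfrac12N^2-3\delta N\chi_B\bigr),\label{eq:dd}\\
  \Delta_\calS\tilde L&=\Delta_\calS L+\delta\sum_{B\in\calS}(1-p_B)(1-\chi_B-p_B\chi_B).\label{eq:dL}
\end{align}
For a partition $\Pi$ of $[\ell]$ we have $\Delta_\Pi L=L(\kappa^\Pi)$, and~\eqref{eq:dd} gives
\begin{equation}\label{eq:dlow}
  \Delta_\Pi\tilde d\ge(1-6\delta/n)\,d(\kappa^\Pi).
\end{equation}

\paragraph{Greedy merging.}
Let $\Pi_1$ be the partition into singletons. In round $h$, choose a subfamily $\calS_h\subseteq\Pi_h$ that minimizes $\Delta_\calS\calD/\Delta_\calS\tilde d$ subject to $\Delta_\calS\tilde d>0$. By~\eqref{eq:dlow}, $\Pi_h$ itself is eligible as long as it has at least two blocks. Call the minimum $s_h$, and merge the blocks of $\calS_h$ to form $\Pi_{h+1}$. Stop when one block remains. Since $\Delta_\calS\calD\ge0$ always, we have
\begin{equation}\label{eq:greedy}
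  \Delta_\calS\calD\ge s_h\,\Delta_\calS\tilde d\quad\text{for every nonempty }\calS\subseteq\Pi_h,\text{ with equality for }\calS_h.
\end{equation}

We claim that $s_{h+1}\ge s_h$. Let $\calS\subseteq\Pi_{h+1}$. If $\calS$ omits the new block, then~\eqref{eq:greedy} applies to it directly. Otherwise, replace the new block by the members of $\calS_h$, apply~\eqref{eq:greedy}, and subtract the equality for $\calS_h$. In both cases $\Delta_\calS\calD\ge s_h\Delta_\calS\tilde d$, which proves the claim.

When $\delta=0$, both $\Delta_\calS\calD$ and $\Delta_\calS\tilde d$ are sums over pairs of blocks in $\calS$. The minimum is then attained by a pair, and we always choose a pair.

\paragraph{The cost of one round.}
Let $U$, $N$ and $p_B$ refer to $\calS_h$. For $B\in\calS_h$, put
\[
  t_B=\frac{\calD_U-\calD_B-\calD_{U\setminus B}}{N_B(N-N_B)}.
\]
The numerator is the cost of the edges that exchange a color in $B$ with one in $U\setminus B$. Subtract~\eqref{eq:greedy} for $\calS_h\setminus\{B\}$ from the equality for $\calS_h$. This bounds the numerator by $s_h\Delta_{\{B,U\setminus B\}}\tilde d$. By~\eqref{eq:dd},
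\begin{equation}\label{eq:tB}
  t_B\le s_h(1-3\delta\chi_B/N).
\end{equation}

Let $H_h=\KL{\mu^{\Pi_h}}\pi$. Each fiber of the map $\slice{\kappa^{\Pi_h}}\to\slice{\kappa^{\Pi_{h+1}}}$ is a copy of the multislice with histogram $(N_B)_{B\in\calS_h}$. Let $\sigma_B$ denote the shares of this histogram; they sum to $\Delta_{\calS_h}L$. By the chain rule, $H_h-H_{h+1}$ is the average divergence from uniform of the conditional laws on these fibers. Apply~\eqref{eq:hyp} on each fiber of positive mass, and then use homogeneity and~\eqref{eq:lift}. This gives the first inequality below:
\begin{align*}
  H_h-H_{h+1}&\le(1+\delta/N)\sum_{B\in\calS_h}\sigma_B\,t_B\\
  &\le s_h\sum_{B\in\calS_h}\sigma_B\Bigl(1+\frac\delta N(1-\chi_B)-\frac{2\delta}N\chi_B\Bigr)\ \le\ s_h\,\Delta_{\calS_h}\tilde L.
\end{align*}
The second inequality uses~\eqref{eq:tB}. The third uses~\eqref{eq:dL} and the bounds $\frac12p_B(1-p_B)\le\sigma_B/N\le1-p_B$ of Lemma~\ref{lem:share}.

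\paragraph{Summing over rounds.}
For any set function $X$, the sum $\sum_{h'\ge h}\Delta_{\calS_{h'}}X$ telescopes to $\Delta_{\Pi_h}X$. Put $s_0=0$. Summation by parts gives
\begin{equation}\label{eq:parts}
  \KL\mu\pi\le\sum_h(s_h-s_{h-1})\,\Delta_{\Pi_h}\tilde L,\qquad
  \calD[\mu]=\sum_h(s_h-s_{h-1})\,\Delta_{\Pi_h}\tilde d.
\end{equation}
The coefficients are nonnegative, so we may compare the two sums term by term.

Fix $\Pi=\Pi_h$. Call a block $B\in\Pi$ \emph{light} if $N_B\le\iota/2$, and \emph{heavy} otherwise. By~\eqref{eq:dL},
\begin{equation}\label{eq:three}
  \Delta_\Pi\tilde L\le L(\kappa^\Pi)+\delta\sum_{B\text{ light}}(1-\chi_B)+\delta\sum_{B\text{ heavy}}(1-N_B/n).
\end{equation}
A block with more than one color has $\tilde d_B>0$, since it was built by eligible merges. Hence $N_B>6\delta$. If such a block is light, then $L_B\ge d_B/N_B$ (Lemma~\ref{lem:share}) implies
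\[
  L_B-\frac{d_B}\iota\ge\frac{d_B}{2N_B}=\tfrac14N_B(1-\chi_B)\ge\delta(1-\chi_B).
\]
For singletons both ends of this inequality are zero. Now split every light block into singletons, and apply Lemma~\ref{lem:iota} to the resulting partition:
\[
  L(\kappa^\Pi)+\sum_{B\text{ light}}L_B\le\frac1\iota\Bigl(d(\kappa^\Pi)+\sum_{B\text{ light}}d_B\Bigr).
\]
So the first two terms on the right of~\eqref{eq:three} total at most $d(\kappa^\Pi)/\iota$. The third is at most
\[
  \frac{2\delta}\iota\sum_{B\in\Pi}N_B(1-N_B/n)=\frac{4\delta}n\cdot\frac{d(\kappa^\Pi)}\iota.
\]
Thus $\Delta_\Pi\tilde L\le(1+4\delta/n)\,d(\kappa^\Pi)/\iota$. Together with~\eqref{eq:dlow} and~\eqref{eq:parts}, this gives
\[
  \calD[\mu]\ge\frac{1-6\delta/n}{1+4\delta/n}\,\iota\cdot\KL\mu\pi\ge(1-10\delta/n)\,\iota\cdot\KL\mu\pi,
\]
and Lemma~\ref{lem:merge} is proved. \qed

\subsection{Deducing Theorem~\ref{thm:main}}\label{sec:deduce}

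\paragraph{The lower bound.}
Take $\delta=C_1\ln(n/\kmin)/\ln n$. If a histogram $\kappa'$ has sum $N\le n$ and least entry $\kappa'_{\min}\ge\kmin$, then
\[
  \frac{\ln(N/\kappa'_{\min})}{\ln N}=1-\frac{\ln\kappa'_{\min}}{\ln N}\le\frac{\ln(n/\kmin)}{\ln n}.
\]
So Lemma~\ref{lem:colorwise} supplies~\eqref{eq:hyp}. By Lemmas~\ref{lem:merge} and~\ref{lem:iota},
\[
  \lambda_\kappa\ge\iota_\kappa-\frac{10\delta\iota_\kappa}n\ge\iota_\kappa-\frac{10C_1}{\ln n}.
\]

\paragraph{The upper bound.}
Let $\kappa^{(j)}$ attain the minimum in~\eqref{eq:iota}, with degree $d$ and log-cardinality $L=d/\iota_\kappa$. By Section~\ref{sec:costs}, any distribution on $\slice{\kappa^{(j)}}$ can be lifted and used in~\eqref{eq:lambda}. We use a slightly smoothed point mass.

Put $x=2c/(\iota_\kappa\ln n)$. Lemma~\ref{lem:iota} gives $n/(4\ln n)\le\iota_\kappa\le n$. For a small enough universal $c$, and all $n\ge2$, it follows that
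\[
  dx^2\le32c^2\le1,\qquad\iota_\kappa x\bigl(1+2\ln(1/x)\bigr)\le\frac{2c}{\ln n}\Bigl(1+2\ln\frac{n\ln n}{2c}\Bigr)\le\frac12.
\]
Let $M=1+dx^2\le2$. Let $\mu$ give mass $1/M$ to one string and mass $x^2/M$ to each of its $d$ neighbors. Then
\[
  \calD[\mu]=d-2\sum_{\text{edges }\{u,v\}}\sqrt{\mu(u)\mu(v)}\le d-\frac{2dx}M\le d(1-x).
\]
The Shannon entropy of $\mu$ is
\[
  \ln M+\frac{2dx^2}M\ln(1/x)\le dx^2\bigl(1+2\ln(1/x)\bigr)\le\frac{xL}2.
\]
Hence $\KL\mu\pi\ge L(1-x/2)$, and
\[
  \lambda_\kappa\le\iota_\kappa\,\frac{1-x}{1-x/2}\le\iota_\kappa(1-x/2)=\iota_\kappa-\frac c{\ln n}.
\]
This completes the proof of Theorem~\ref{thm:main}. \qed

\section{Applications}\label{sec:apps}

\subsection{Exact small-set expansion}

For nonempty $A\subseteq\slice\kappa$, let $\vol(A)=|A|/|\slice\kappa|$, and let $\Phi[A]$ be the probability that one step from a uniform point of $A$ leaves $A$. Salez~\cite{Sal} found the best constant in the next inequality up to a factor $4/\ln2$. The cases $\ell=2$ and $\ell=n$ follow from~\cite{BC}.

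\begin{theorem}\label{thm:sse}
For every $\kappa$ and every nonempty $A\subseteq\slice\kappa$,
\[
  \Phi[A]\ge\frac{\iota_\kappa}{\binom n2}\,\ln\frac1{\vol(A)}.
\]
Equality holds if $j$ attains the minimum in~\eqref{eq:iota} and $A$ is obtained by fixing all positions of each of the colors $j+1,\dots,\ell$.
\end{theorem}

\begin{proof}
Use the edge cost $|\alpha-\beta|$. Lemma~\ref{lem:colorwise} gives~\eqref{eq:hyp} with $\delta=0$, so Lemma~\ref{lem:merge} gives $\calD[\mu]\ge\iota_\kappa\KL\mu\pi$. For $\mu$ uniform on $A$, we have $\calD[\mu]=\binom n2\Phi[A]$ and $\KL\mu\pi=\ln(1/\vol(A))$. For the stated set, these equal $d(\kappa^{(j)})$ and $L(\kappa^{(j)})$.
\end{proof}

By Theorems~\ref{thm:main} and~\ref{thm:sse}, restricting~\eqref{eq:ls} to normalized indicator functions changes its optimal constant by a factor of only $1+O(1/n)$.

\subsection{The entropy constant}

For $f\ge0$, write $\Ent[f]=\E_\pi[f\ln f]-\E_\pi[f]\ln\E_\pi[f]$. Let $\Ent_\tau[f](u)$ be the same functional for the uniform distribution on $\{u,u^\tau\}$. The \emph{entropy constant} of $\slice\kappa$ is the largest $\gamma$ such that
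\[
  \gamma\,\Ent[f]\le\sum_\tau\E_\pi\bigl[\Ent_\tau[f]\bigr]\qquad\text{for all }f\ge0.
\]
Bristiel and Caputo~\cite[Thm.~1.12]{BC} proved that it equals $k(n-k)\ln2/\ln\binom nk$ for $\kappa=(k,n-k)$, and raised the problem of computing it for general multislices.

\begin{theorem}
For every $\kappa$, the entropy constant of $\slice\kappa$ is $\iota_\kappa\ln2$.
\end{theorem}

\begin{proof}
The function
\[
  e(\alpha,\beta)=\alpha\log_2\frac{2\alpha}{\alpha+\beta}+\beta\log_2\frac{2\beta}{\alpha+\beta}
\]
is an edge cost, by joint convexity of relative entropy, and $e(1,0)=1$. For $\mu=f\pi$ with $\E_\pi[f]=1$, the defining inequality reads $\gamma\,\KL\mu\pi\le(\ln2)\,\calD[\mu]$. The theorem of Bristiel and Caputo is exactly~\eqref{eq:hyp} for two colors, with $\delta=0$. Lemma~\ref{lem:merge} therefore gives $\gamma\ge\iota_\kappa\ln2$. The indicator of the extremal set in Theorem~\ref{thm:sse} gives the reverse inequality.
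\end{proof}

\subsection{The optimal prefactor, and hypercontractivity}

A function on $\slice\kappa$ has \emph{degree at most $k$} if it is a sum of functions that each depend on at most $k$ coordinates.

\begin{corollary}
There is a universal $n_0$ such that, for every $\kappa$ with $n\ge n_0$,
\[
  \varrho_\kappa^{-1}\le(n-1)\ln(n/\kmin).
\]
The ratio of the two sides tends to $1$ for $\kappa=(n/2,n/2)$. Moreover, for $n\ge n_0$ and $q\ge2$, every $f$ of degree at most $k$ satisfies
\[
  \|f\|_q\le(q-1)^{k\ln(n/\kmin)}\,\|f\|_2,
\]
where norms are taken with respect to $\pi$.
\end{corollary}

\begin{proof}
Put $p=\kmin/n$. The first claim is that $\lambda_\kappa\ge n/(4\ln(1/p))$. If $p\le1/3$, Lemma~\ref{lem:iota} gives $\iota_\kappa\ge n/(3\ln(1/p))$. If $p>1/3$, then $\ell=2$ and $d(\kappa)\ge n^2p/2$. In that case Stirling's formula gives $L(\kappa)\le2np\ln(1/p)-\Omega(\ln n)$, so $\iota_\kappa\ge n/(4\ln(1/p))+\Omega(\ln n)$. In both cases the margin exceeds $C/\ln n$ for large $n$, and Theorem~\ref{thm:main} applies. For the middle slice, $\iota_\kappa\sim n/(4\ln2)$, which gives the second claim.

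For the last claim, let $\mathrm L$ be the identity minus the transition operator. We use two known facts. First, $\|\exp(-t\mathrm L)f\|_q\le\|f\|_2$ for all $f$ when $t=\ln(q-1)/(2\varrho_\kappa)$~\cite[Thm.~3.5]{DS}. Second, a function of degree at most $k$ lies in the span of the eigenfunctions of $\mathrm L$ with eigenvalue at most $2k/(n-1)$~\cite[Sec.~4.2]{FOW}. Hence
\[
  \|f\|_q\le\|\exp(t\mathrm L)f\|_2\le(q-1)^{k/((n-1)\varrho_\kappa)}\,\|f\|_2,
\]
and the first claim bounds the exponent.
\end{proof}

\end{document}
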